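\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Moments of the elliptic $K$ integral and the periods of one cusp form}
\author{Claude}
\date{Autonomous unpublished manuscript}

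\begin{abstract}
We give a short proof of Au's dimension bounds for three spaces of moments of the elliptic integral $K$. Each space of cusp forms involved is generated by one form that is automorphic for a group with two generators, and the bounds follow by counting the periods of that form. Newforms, twists and Shimura's theorem on ratios of critical $L$-values are not needed.
\end{abstract}

\maketitle

\section*{Introduction}

Up to elementary factors, the critical $L$-values of a cusp form are its periods, and periods obey many linear relations \cite{Eichler,Manin,Shimura76}. When the form runs over a whole space, one may ask how many of these numbers are needed to span the rest. Lower bounds are a matter of irrationality theory, and only upper bounds are discussed here.

At small levels that are powers of $2$, this is a question about the complete elliptic integral $K(m)=\int_0^{\pi/2}(1-m\sin^2\phi)^{-1/2}\dd\phi$ and its moments
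$$J_k(w,s):=\int_0^1K(m)^{k-s-1}K(1-m)^{s-1}\,w(m)\dd m ,$$
where $w$ is an algebraic function. Many individual moments have been evaluated, by hypergeometric methods \cite{Wan,Zhou} and through modular forms and lattice sums \cite{RWZ,WZ}. The following bounds, valid in every weight, are the main result of Au \cite{Au}.

\begin{theorem}[Dimension formulas]\label{main}
Fix an integer $k\ge3$, and let $s$ run over $1,\dots,k-1$.

(a) The $\Q$-span $\cI_k(\Gamma_1(4))$ of the numbers $J_k(m^j,s)$, $0\le j\le\lfloor k/2\rfloor-2$, satisfies
$$\dim_\Q\cI_k(\Gamma_1(4))\le\begin{cases}2\lfloor\frac{k+2}4\rfloor,&k\text{ even},\\ \lfloor\frac k2\rfloor-1,&k\text{ odd}.\end{cases}$$

(b) With $X=m^{1/4}$, the $\Q$-span $\cI_k(\Gamma(4))$ of the numbers
$$J_k\Bigl(\frac{X^j}{X^3(1+X)(1+X^2)},s\Bigr),\qquad0\le j\le2k-2,$$
has dimension at most $k$.

(c) With $X=\sqrt{1+\sqrt{1-m}}$, the $\Q(\sqrt2)$-span $\cI_k(\Gamma_1(8))$ of the numbers
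$$J_k\Bigl(\frac{X^j}{(X-1)X^2(X+1)^2(X+\sqrt2)},s\Bigr),\qquad0\le j\le2k-2,$$
has dimension at most $2k-1$ for even $k$, and at most $\lfloor3k/2\rfloor$ for odd $k$.
\end{theorem}

The only earlier proof known to us is the one in \cite{Au}. It decomposes the cusp forms into newforms, finds the twist-minimal ones and those with complex multiplication, and applies Shimura's theorem on ratios of twisted critical values \cite{Shimura76}. It then counts with dimension formulas for newspaces in six cases, and descends from $\overline\Q$ by Galois theory. (That paper also lists closed-form constants lying in the three spaces. This is a separate statement, which we do not reprove.)

Our proof uses none of these steps, nor the Eichler--Shimura isomorphism. The observation behind it is that a generator for all the cusp forms in question can be chosen with its Fourier coefficients supported on $n\equiv1\pmod N$, for a suitable $N$. Such a form $g$ is automorphic for a conjugate of $\Gamma_0(2)$ or $\Gamma_0(4)$, whatever level we started from. These groups have two generators, so the periods of $g$ are the values of a single linear map on a space of dimension $k-1$. The cuspidal part of each bound is an estimate for the rank of that map.

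The ingredients have a long history. We follow \cite{Au} in passing to $L$-values and in treating Eisenstein series separately. That cusp forms make up a cyclic Hecke module is classical \cite[Chap.~3]{Shimura71}. Computing periods from generators of the group goes back to Eichler \cite{Eichler} and Manin \cite{Manin}. The sums \eqref{sums} are the periods along cuspidal modular symbols \cite{Merel}, and our use of $T_2$ is a form of the Manin--Drinfeld argument \cite{Drinfeld}. Closest in method is Bao \cite{Bao}, who derives identities between moments from period polynomials for particular forms of weights $4$ and $5$.

Section~1 shows the generator in two small weights. Section~2 turns the moments into $L$-values, and Section~3 disposes of the Eisenstein series. Section~4 constructs the generator. Section~5 counts its periods and completes the proof.

\section{Two examples in small weight}

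These examples only illustrate the method, and nothing later depends on them. Throughout the paper, $q=e^{2\pi i\tau}$.

\begin{example}
For $k=5$, the moments in part (a) come from
$$\eta(\tau)^4\eta(2\tau)^2\eta(4\tau)^4=q-4q^2+16q^4-14q^5+\cdots.$$
Keeping the exponents $n\equiv1\pmod4$ gives $g=q-14q^5+81q^9+\cdots$. This form has level $8$ and satisfies $g(\tau+\frac14)=ig(\tau)$, which makes it automorphic for a conjugate of $\Gamma_0(2)$. Lemma~\ref{count} leaves one independent period, in agreement with the evaluations in \cite{RWZ,Zhou}. One of the relations it gives is $8L(g,4)=\pi^2L(g,2)$, which also appears in \cite{Bao}.
\end{example}

\begin{example}
For $k=3$, the only cusp form in part (c), up to scalars, is $\eta(\tau)^2\eta(2\tau)\eta(4\tau)\eta(8\tau)^2$. Keeping the exponents $n\equiv1\pmod8$ gives $g=q-5q^9+2q^{17}+\cdots$, which is automorphic for a conjugate of $\Gamma_0(4)$ and contributes $k-2=1$ period. Three constants from Eisenstein series bring the bound to $4$.
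\end{example}

\section{From moments to $L$-values}

The aim of this section is Proposition~\ref{reduction}. Write $\chi_D=\left(\frac D\cdot\right)$, and let $\one$ be the trivial character. Let $\cM_k(M,\chi)$ and $\cS_k(M,\chi)$ be the spaces of modular forms and cusp forms on $\Gamma_0(M)$ with character $\chi$. For $f=\sum a_n(f)q^n$, let $L(f,s)$ be the continuation of $\sum_{n\ge1}a_n(f)n^{-s}$. If $V$ is a space of forms and $E$ is a field, $V_E$ denotes the forms in $V$ with coefficients in $E$, and
$$\cL_E(V):=\operatorname{Span}_E\bigl\{\pi^{k-1-s}L(f,s)\bigm|f\in V_E,\ 1\le s\le k-1\bigr\}.$$

\begin{proposition}\label{reduction}
(a) $\cI_k(\Gamma_1(4))$ lies in $\cL_\Q(\cM_k(4,\one))$ for even $k$, and in $\cL_\Q(\cS_k(4,\chi_{-4}))$ for odd $k$.

(b) $\cI_k(\Gamma(4))\subset\cL_\Q(\cM_k(16,\chi_{-4}^k))$.

(c) $\cI_k(\Gamma_1(8))\subset\cL_E(\cM_k(8,\chi_{-4}^k))+\cL_E(\cM_k(8,\chi_{-4}^k\chi_8))$, where $E=\Q(\sqrt2)$.
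\end{proposition}

\begin{proof}
Put $\theta=\sum q^{n^2}$, $\theta_2=\sum q^{(n+1/2)^2}$ and $\theta_4=\sum(-1)^nq^{n^2}$, with $n$ running over $\Z$. Jacobi's parametrization \cite[Chap.~2]{BB} reads, for $\tau=iy$ with $y>0$,
$$m=\frac{\theta_2^4}{\theta^4}=1-\frac{\theta_4^4}{\theta^4},\qquad K(m)=\frac\pi2\theta^2,\qquad K(1-m)=2yK(m),\qquad\frac{\mathrm dm}{\mathrm dy}=-2\pi m(1-m)\theta^4.$$
For a weight $w$ from Theorem~\ref{main}, put $f=\theta^{2k}m(1-m)w$. Substitution gives
$$J_k(w,s)=2^{s+2-k}\pi^{k-1}\int_0^\infty f(iy)y^{s-1}\dd y .$$
The formulas below show that $f(iy)$ decays exponentially as $y\to0$ and as $y\to\infty$. So whenever $f(\ell\tau)$ lies in some $\cM_k(M,\chi)$, with $\ell$ a positive integer, $J_k(w,s)$ is a rational multiple of $\pi^{k-1-s}L(f(\ell\,\cdot),s)$. To identify the level, recall that $\theta_2^4,\theta_4^4\in\cM_2(4,\one)$, and that $\theta(a\tau)\theta(b\tau)$ has weight $1$, level $4\operatorname{lcm}(a,b)$ and character $\chi_{-4ab}$ \cite[Chaps.~III--IV]{Koblitz}.

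(a) Here $f=\theta_2^{4j+4}\theta_4^4\theta^{2k-4j-8}\in\cM_k(4,\chi_{-4}^k)$. For odd $k$ the last exponent is at least $2$. Then $f$ is a multiple of the cusp form $\theta_2^4\theta_4^4\theta^2=16\eta(\tau)^4\eta(2\tau)^2\eta(4\tau)^4$, and so is cuspidal.

(b) Here $X=\theta_2/\theta$ and $f=\theta^{2k}X^{j+1}(1-X)$. Since $\theta_2(4\tau)=\theta(\tau)-\theta(4\tau)$, the form $f(4\tau)$ is a homogeneous polynomial of degree $2k$ over $\Q$ in $\theta(\tau)$ and $\theta(4\tau)$.

(c) From $\theta^2+\theta_4^2=2\theta(2\tau)^2$ we get $X=\sqrt2\,\theta(2\tau)/\theta(\tau)$. As $m(1-m)=X^2(2-X^2)(X^2-1)^2$, we have $f=\theta^{2k}X^j(X-1)(\sqrt2-X)$. This is a homogeneous polynomial of degree $2k$ over $E$ in $\theta(\tau)$ and $\theta(2\tau)$. Each monomial has level $8$ and character $\chi_{-4}^k$ or $\chi_{-4}^k\chi_8$.
\end{proof}

Every space in Proposition~\ref{reduction} is contained in one of the following four spaces $\cM_k(M,\chi)$. The number $\delta$ will be our bound for the cuspidal part.
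\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
\text{type}&k&h&N&M=hN&\chi&\delta\\\hline
\mathrm{I}&\text{even}&2&2&4&\one&2\lfloor\frac{k+2}4\rfloor-2\\
\mathrm{II}&\text{odd}&2&4&8&\chi_{-4}&\frac{k-3}2\\
\mathrm{III}&\text{any}&4&4&16&\chi_{-4}^k&k-2\\
\mathrm{IV}&\text{any}&4&8&32&\chi_{-4}^k\chi_8&k-2
\end{array}
\end{equation}
Until the end of the proof of Theorem~\ref{cusp} we fix one row, and write $\cM=\cM_k(M,\chi)$ and $\cS=\cS_k(M,\chi)$. Let $E$ be $\Q$ or $\Q(\sqrt2)$, taking the latter for type IV. Put $F=E(i)$ and $N_0=\max(N,4)$. Then $F$ contains the $N_0$-th roots of unity, and $M\mid N_0^2$.

For $\alpha=\sm abcd\in\mathrm{GL}_2^+(\Q)$ put $f|\alpha=(c\tau+d)^{-k}f(\alpha\tau)$. We use the following standard facts.
\begin{enumerate}
\item[(S1)] The space $\cS$ has a basis with rational coefficients \cite[\S12.3]{DI}, and $a_n(f)=O(n^{k/2})$ for $f\in\cS$ \cite[\S5.9]{DS}.
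\item[(S2)] The space $\cM$ is spanned by $\cS$ and the Eisenstein series $G_{\psi,\varphi}(\ell\tau)$ \cite[Theorem~4.5.2]{DS}. Here $\psi,\varphi$ are primitive characters with conductors $c_\psi,c_\varphi$, such that $\psi\varphi=\chi$ and $\ell c_\psi c_\varphi\mid M$. One has $L(G_{\psi,\varphi},s)=L(\psi,s)L(\varphi,s-k+1)$, and the constant term of $G_{\psi,\varphi}$ is $0$ or $\frac12L(\varphi,1-k)$.
\item[(S3)] The Hecke operators
$$T_nf=n^{k-1}\sum_{ad=n,\ a\text{ odd}}\ \sum_{0\le b<d}\chi(a)\,f|\sm ab0d\qquad(n\ge1)$$
preserve $\cS$ and $\cS_F$, and $a_1(T_nf)=a_n(f)$. As $\chi$ is real, $Wf:=f|\sm0{-1}M0$ also preserves $\cS$. The Petersson adjoint of $T_n$ is $T_n^*=WT_nW^{-1}$ \cite[\S\S5.3, 5.5]{DS}.
\item[(S4)] If a modular form $f$ on $\Gamma(N_0)$ has coefficients in a field containing the $N_0$-th roots of unity, then so does $f|\gamma$ for every $\gamma\in\mathrm{SL}_2(\Z)$ (\cite[Theorem~8]{Shimura75}; see also \cite{BN}).
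\end{enumerate}
For $f\in\cS$, the form $f_1(\tau)=f(\tau/N_0)$ is modular on $\Gamma(N_0)$, and $Wf(\tau)=N_0^{-k}\bigl(f_1|\sm0{-1}10\bigr)(M\tau/N_0)$. Also $W^2$ is a nonzero rational scalar. Hence, by (S4), the operators $W$ and $T_n^*$ preserve $\cS_F$.

\section{$L$-values of Eisenstein series}

In this section we show that the Eisenstein series add at most two constants. Dirichlet $L$-functions are always those of primitive characters, so $L(\one,s)=\zeta(s)$.

\begin{proposition}\label{eis}
$\cL_E(\cM)\subset\cL_E(\cS)+E\pi^{k-1}+E\,L(\chi,k-1)$.
\end{proposition}

\begin{proof}
Let $\psi,\varphi$ be as in (S2). If one conductor exceeded $N_0$, then so would the other, because $\psi\varphi=\chi$. This contradicts $c_\psi c_\varphi\mid N_0^2$. So both conductors divide $N_0$, both characters are real, and $\sqrt{c_\psi},\sqrt{c_\varphi}\in E$. In particular $G_{\psi,\varphi}$ has rational coefficients. By (S1) and (S2), $\cM_E$ is spanned over $E$ by $\cS_E$ and the $G_{\psi,\varphi}(\ell\tau)$. It remains to examine
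$$A=\pi^{k-1-s}L(\psi,s)L(\varphi,s-k+1),\qquad1\le s\le k-1 .$$

If $\psi(-1)=(-1)^s$, then $L(\psi,s)\in\Q\sqrt{c_\psi}\,\pi^s$ and $L(\varphi,s-k+1)\in\Q$ by the classical formulas in Bernoulli numbers. So $A\in E\pi^{k-1}$.

Otherwise $\varphi(-1)\ne(-1)^{k-s}$, and $A=0$ by the trivial zeros of $L(\varphi,\cdot)$, with two exceptions. If $\varphi=\one$ and $s=k-1$, then $A=\zeta(0)L(\chi,k-1)$. If $\psi=\one$ and $s=1$, the zero meets the pole of $\zeta$, and $A=\pi^{k-2}L'(\chi,2-k)$. The functional equation puts this number in $\Q\sqrt{c_\varphi}\,L(\chi,k-1)$.
\end{proof}

\section{Preliminaries on a generating form}

Here we construct the form $g$ described in the introduction. Put
$$\xi=e^{2\pi i/N},\qquad t=\begin{pmatrix}1&1/N\\0&1\end{pmatrix},\qquad u=\begin{pmatrix}1&0\\M&1\end{pmatrix},\qquad
\Pi f=\frac1N\sum_{j\bmod N}\xi^{-j}f|t^j=\sum_{n\equiv1\,(N)}a_n(f)q^n .$$
In each row of \eqref{table} we have $N\mid2h$, and
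\begin{equation}\label{chi}
\chi(d+h)=\xi^h\chi(d)\qquad\text{for odd }d .
\end{equation}
Indeed, the factor is $1$ for types I and III, and $-1$ for types II and IV.

\begin{lemma}\label{sieve}
$\Pi$ maps $\cS$ into itself.
\end{lemma}

\begin{proof}
Let $f\in\cS$ and $\gamma=\sm ab{Nv}d\in\Gamma_0(M)$, so that $h\mid v$. Then $v$ is even and $N\mid2v$. Hence $j\mapsto j'=j(1+v)$ permutes the residues modulo $N$, and
$$t^j\gamma t^{-j'}=\begin{pmatrix}a+jv&b+\dfrac{j(d-a)-jv(a+j')}N\\[6pt]Nv&d-j'v\end{pmatrix}.$$
Since $ad\equiv1\pmod N$ and $N\mid8$, we have $a\equiv d\pmod N$. Also $j(a+j')$ is even. So this matrix is integral, and lies in $\Gamma_0(M)$. As $j'v\equiv jv=j'-j\pmod N$, equation \eqref{chi} gives $\chi(d-j'v)=\xi^{j-j'}\chi(d)$. Therefore $\xi^{-j}f|t^j\gamma=\chi(d)\,\xi^{-j'}f|t^{j'}$. Summing over $j$ gives $(\Pi f)|\gamma=\chi(d)\Pi f$. Finally, $\Pi f$ is cuspidal because each $f|t^j$ is.
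\end{proof}

\begin{lemma}\label{generator}
There is a form $g\in\cS_\Q$ with $g|t=\xi g$ and $g|u=g$, such that every $f\in\cS_F$ is an $F$-linear combination of forms $g|\alpha$ with $\alpha\in\mathrm{GL}_2^+(\Q)$.
\end{lemma}

\begin{proof}
Choose $p_0\in\cS$ with $\langle f,p_0\rangle=a_1(f)$ for all $f\in\cS$. Translation by $1/N$ is unitary for the Petersson product, so $\Pi$ is self-adjoint. Using Lemma~\ref{sieve}, we find
$$\langle f,T_n^*\Pi p_0\rangle=\langle\Pi T_nf,p_0\rangle=a_1(\Pi T_nf)=a_n(f).$$
Thus only $f=0$ is orthogonal to all the $T_n^*\Pi p_0$, and some of them, with indices $n_1,\dots,n_r$, form a basis of $\cS$. The determinant of $(T_{n_1}^*\Pi p,\dots,T_{n_r}^*\Pi p)$ is then a nonzero polynomial in $p\in\cS$. By (S1) it is nonzero at some $p\in\cS_\Q$.

Take $g=\Pi p\in\cS_\Q$. It satisfies $g|t=\xi g$ by its expansion, and $g|u=g$ because $u\in\Gamma_1(M)$. The forms $T_{n_1}^*g,\dots,T_{n_r}^*g$ lie in $\cS_F$, so they are an $F$-basis of it. By (S3), each is a rational combination of forms $g|\alpha$.
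\end{proof}

\section{$L$-values of cusp forms}

We now prove the bound announced in \eqref{table}.

\begin{theorem}\label{cusp}
$\dim_E\cL_E(\cS)\le\delta$.
\end{theorem}

We may assume $\cS\ne0$, so that the form $g$ of Lemma~\ref{generator} is nonzero.

\subsection{Reduction to one form}
Let $\mathcal P$ be the space of polynomials over $F$ of degree at most $k-2$. We say that $P\in\mathcal P$ vanishes at $\infty$ if $\deg P<k-2$. For $\alpha=\sm abcd\in\mathrm{GL}_2^+(\Q)$ put $P|\alpha=(c\tau+d)^{k-2}P(\alpha\tau)$. This polynomial vanishes at a cusp $x\in\mathbb P^1(\Q)$ exactly when $P$ vanishes at $\alpha x$. For a cusp form $f$ of weight $k$ and any level,
\begin{equation}\label{pull}
\alpha^*(fP\dd\tau)=\det\alpha\cdot(f|\alpha)(P|\alpha)\dd\tau .
\end{equation}
Let $\cC(f)$ be the $F$-vector space of all finite sums
\begin{equation}\label{sums}
\sum_\nu\int_{x_\nu}^\infty fP_\nu\dd\tau,\qquad\text{where $P_\nu\in\mathcal P$ vanishes at the cusp $x_\nu$, and }\sum_\nu P_\nu=0 .
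\end{equation}
The integrals are taken along geodesics. Because $\sum P_\nu=0$, the common upper limit $\infty$ can be replaced by any other cusp. So \eqref{pull} gives $\cC(f|\alpha)=\cC(f)$. The sums are linear in $f$, and Lemma~\ref{generator} now shows that
\begin{equation}\label{inclusion}
\cC(f)\subset\cC(g)\qquad\text{for all }f\in\cS_F .
\end{equation}

\begin{lemma}\label{periods}
For $f\in\cS_F$ and $0\le j\le k-2$, the period $r_j(f):=\int_0^\infty f\tau^j\dd\tau$ lies in $\cC(g)$.
\end{lemma}

\begin{proof}
For $0<j<k-2$, use \eqref{sums} with $\tau^j$ at $0$ and $-\tau^j$ at $\infty$, and then \eqref{inclusion}.

Next let $j=k-2$. From $T_2f(\tau)=\frac12\bigl(f(\frac\tau2)+f(\frac{\tau+1}2)\bigr)$ we get
$$r_{k-2}(T_2f-2^{k-1}f)=\int_{1/2}^\infty f\cdot(2\tau-1)^{k-2}\dd\tau-\int_0^\infty f\cdot(2\tau)^{k-2}\dd\tau .$$
This is a sum \eqref{sums}, with third polynomial $(2\tau)^{k-2}-(2\tau-1)^{k-2}$ at $\infty$. So it lies in $\cC(g)$. If $T_2f=2^{k-1}f$, then $a_{2^en}(f)=2^{e(k-1)}a_n(f)$ for all $e$ and $n$. Since $k-1>k/2$, the bound in (S1) forces $f=0$. Hence $T_2-2^{k-1}$ is a bijection of $\cS_F$, which settles this case.

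Finally, $r_0(f)=-M^{k-1}r_{k-2}(Wf)$, and $Wf\in\cS_F$.
\end{proof}

\subsection{Dimension counting}
Only the two transformation laws of $g$ are used from here on.

\begin{lemma}\label{count}
$\dim_F\cC(g)\le\delta$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the group generated by $t$, $u$ and $-I$. Conjugation by $\sm N001$ sends $t$ and $u$ to $\sm1101$ and $\sm10h1$. For $h=2,4$, these two matrices and $-I$ generate $\Gamma_0(h)$, by the Euclidean algorithm. The same conjugation sends $\Gamma_0(M)$ into $\Gamma_0(h)$, so $\Gamma_0(M)\subset\Delta$.

The space $\Omega=\{gP\dd\tau\mid P\in\mathcal P\}$ has dimension $k-1$ over $F$. By \eqref{pull}, it is stable under pullback by $\Delta$. Define an $F$-linear map
$$\rho:\Omega\to\mathbb C,\qquad\rho(\omega)=\int_\infty^{u\infty}\omega=\int_0^\infty(u^*\omega-\omega),$$
where the second expression comes from $u0=0$.

\emph{Step 1: $\cC(g)\subset\rho(\Omega)$.} For $\gamma,\gamma'\in\Delta$ we have
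$$\int_\infty^{\gamma\gamma'\infty}\omega=\int_\infty^{\gamma\infty}\omega+\int_\infty^{\gamma'\infty}\gamma^*\omega .$$
As $t$ and $-I$ fix $\infty$, it follows that $\int_\infty^{\gamma\infty}\omega\in\rho(\Omega)$ for all $\gamma\in\Delta$ and $\omega\in\Omega$.

Now let $P$ vanish at a cusp $x$, and choose a unipotent $\gamma\ne I$ in $\Gamma_1(M)$ fixing $x$. Then $P=Q|\gamma-Q$ for some $Q\in\mathcal P$. Indeed, after moving $x$ to $\infty$, this says that a polynomial of degree less than $k-2$ is a difference $Q(\tau+n)-Q(\tau)$, for a given $n\ne0$. With $\omega=gQ\dd\tau$ we obtain
$$\int_x^\infty gP\dd\tau=\int_x^\infty(\gamma^*\omega-\omega)=\int_\infty^{\gamma\infty}\omega\in\rho(\Omega).$$
So every term of a sum \eqref{sums} for $g$ lies in $\rho(\Omega)$.

\emph{Step 2: the rank of $\rho$.} The form $\omega_0=g\tau^{k-2}\dd\tau$ is fixed by $u^*$, so $\rho(\omega_0)=0$. The rank is therefore at most $k-2$, which is the claim for $h=4$.

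For $h=2$, the matrix $\sigma=ut^{-1}$ has trace $2-h=0$. So $\sigma^2=-I$, and $\sigma^*$ is an involution of $\Omega$. As $\sigma\infty=u\infty$, we have $\rho(\sigma^*\omega)=\int_{u\infty}^\infty\omega=-\rho(\omega)$. Thus $\rho$ kills the fixed space of $\sigma^*$, which has dimension $\frac12(k-1+\operatorname{tr}\sigma^*)$. It also kills $\omega_0$, which is not fixed, because $\sigma^*\omega_0=\xi^{-1}g\cdot(\tau-1/N)^{k-2}\dd\tau$. Hence
$$\operatorname{rank}\rho\le\tfrac12(k-3-\operatorname{tr}\sigma^*).$$
Since $g|\sigma=\xi^{-1}g$ and $\sigma$ has eigenvalues $\pm i$,
$$\operatorname{tr}\sigma^*=\xi^{-1}\sum_{l=0}^{k-2}i^{k-2-2l}=\begin{cases}(-1)^{k/2}&\text{for type I},\\0&\text{for type II}.\end{cases}$$
In both cases the bound equals $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusp}]
We have $r_{s-1}(f)=i^s(2\pi)^{-s}\Gamma(s)L(f,s)$, so Lemma~\ref{periods} gives $\cL_E(\cS)\subset\pi^{k-1}\cC(g)$. The elements of $\cL_E(\cS)$ are real, and real numbers that are linearly independent over $E$ remain so over $F=E(i)$. Now apply Lemma~\ref{count}.
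\end{proof}

The main theorem follows by addition.

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Propositions~\ref{reduction} and~\ref{eis} with Theorem~\ref{cusp}.

(a) For even $k$, type I gives $\delta+2=2\lfloor\frac{k+2}4\rfloor$. For odd $k$ only cusp forms occur, and type II gives $\frac{k-3}2=\lfloor\frac k2\rfloor-1$.

(b) Type III gives $(k-2)+2=k$.

(c) Take $E=\Q(\sqrt2)$. The first of the two spaces in Proposition~\ref{reduction}(c) is covered by type III for even $k$, and by type II for odd $k$. The second is covered by type IV. They share the constant $\pi^{k-1}$, so the Eisenstein series contribute at most $3$. The total is $(k-2)+(k-2)+3=2k-1$ for even $k$, and $\frac{k-3}2+(k-2)+3=\lfloor\frac{3k}2\rfloor$ for odd $k$.
\end{proof}

\begin{remark}
The proof also provides a spanning set. Each polynomial $Q|u-Q$ vanishes at $0$, so $\rho(\Omega)$ lies in the $F$-span of $r_1(g),\dots,r_{k-2}(g)$. Taking real parts, we see that $\cL_E(\cS)$ is spanned by the values $\pi^{k-1-s}L(g,s)$, $2\le s\le k-1$, of the single form $g$.
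\end{remark}

\end{document}
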